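\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dL}{\delta_{\mathrm L}}
\newcommand{\dT}{\delta_{\mathrm T}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}

\title{The golden ratio and a sum of squares:\\
short proofs of two counterexamples in the geometry of numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gargava recently showed that packing density is not multiplicative for the
product of two four-dimensional balls, answering questions of Cassels and
Zong. He also showed that the densest nine-dimensional lattice does not
minimize the height of flat tori, disproving a conjecture of Sarnak and Chiu.
We give simpler proofs of both theorems, with the same density and the same
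deformation. In the first, a computation with an $8\times8$ matrix and the
$240$ roots of $E_8$ is replaced by looking at the sign of one integer. In the
second, a computation with Jacobi theta identities is replaced by a sum of
squares.
\end{abstract}

\section{Introduction}

\subsection*{The two theorems}

For a convex body $K$, let $\dL(K)$, $\dT(K)$ and $\delta(K)$ be its optimal
packing densities by lattice translates, by arbitrary translates, and by
congruent copies. If $K=-K$, the critical determinant $\Delta(K)$ is the
infimum of the covolumes of lattices with no nonzero point in the interior of
$K$. Thus $\dL(K)=\vol(K)/\Delta(2K)$.

Cassels \cite[pp.~227--228]{Cassels} asked whether the inequality
$\Delta(K_1\times K_2)\le\Delta(K_1)\Delta(K_2)$ can be strict. Zong
\cite[Problem~1]{Zong} asked whether $\dL$ and $\dT$ are always multiplicative
under Cartesian products. Let $B$ be the unit ball in $\R^4$, so that
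$\vol B=\pi^2/2$.

\begin{theorem}[Gargava \cite{G}]\label{thm:product}
There is a lattice packing of $B\times B$ of density
\[
 \rho=\frac{\pi^4}{1024}\Bigl(1+\frac1{\sqrt5}\Bigr)^4=0.41728\ldots.
\]
Consequently:
\begin{enumerate}
\item[(a)] $\dL(B\times B)\ge\rho>\pi^4/256=\dL(B)^2$, and
\[
 \Delta(2B\times2B)\le\frac{256}{(1+1/\sqrt5)^4}<64=\Delta(2B)^2;
\]
\item[(b)] $\dT(B\times B)>\dT(B)^2$ and $\delta(B\times B)>\delta(B)^2$.
\end{enumerate}
\end{theorem}

The height of a lattice $L\subset\R^n$ is $h(L)=\zeta_L'(0)$. Here $\zeta_L$ is
the meromorphic continuation of $\sum\lambda^{-s}$, summed with multiplicity
over the nonzero Laplace eigenvalues of $\R^n/L$. Following a question of
Sarnak, Chiu \cite[Conjecture~4.5]{Chiu} conjectured that, at covolume one,
the height is minimized by a lattice that maximizes the length of the shortest
nonzero vector. Put
\begin{align*}
 E_8&=\Bigl\{z\in\Z^8\cup(\Z+\tfrac12)^8:\ \textstyle\sum_i z_i\in2\Z\Bigr\},\\
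 \Lambda_9&=\{(z+ke_1,k):\ z\in E_8,\ k\in\Z\},\\
 L_t&=D_t\Lambda_9,\qquad D_t=\operatorname{diag}(e^t,\dots,e^t,e^{-8t}).
\end{align*}
All these lattices have covolume one.

\begin{theorem}[Gargava \cite{G}]\label{thm:height}
We have $\frac{d}{dt}h(L_t)\big|_{t=0}<0$. In particular, $\Lambda_9$ is not a
local minimizer of the height, and the conjecture is false in dimension nine.
\end{theorem}

\subsection*{The previous proofs, and what is new}

The statements are Gargava's, and the only earlier proofs we know are those in
\cite{G}. Our contribution is the two proofs below.

For Theorem~\ref{thm:product}, \cite{G} displays an $8\times8$ integer matrix
$H$ and checks that $H^2=5I$. It verifies by substitution that
$r^{\mathsf T}Hr=\pm2$ for all $240$ roots $r$ of $E_8$, rotates $E_8$ according
to the eigenspaces of $H$, and treats the non-roots by a separate estimate. Our
proof uses no property of $E_8$ and enumerates no vectors. It needs one
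tridiagonal $4\times4$ determinant, and it verifies the packing condition for
all lattice vectors at once.

For Theorem~\ref{thm:height}, \cite{G} expresses the theta series of $L_t$ in
terms of three Jacobi theta functions and differentiates. The sign then comes
from a differential identity of Jacobi. We need neither a formula for the theta
series nor Jacobi's identity. A change of two coordinates shows that the
derivative of the theta series is minus a sum of squares. The passage from
theta series to heights is the standard Mellin transform, as in \cite{G}, and
we include its proof.

The ingredients are classical. The quadratic form in Section~\ref{sec:product}
is the Coxeter form of type $H_4$. It defines the even unimodular quaternary
lattice over $\mathbb Q(\sqrt5)$ studied by Maass \cite{Maass}, which underlies
the icosian construction of $E_8$; see \cite[Chapter~8]{CS} and \cite{MP}. The
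sum-and-difference substitution in Section~\ref{sec:height} is the one behind
Riemann's theta relations. Regev and Stephens-Davidowitz \cite{RS} used it to
prove inequalities for Gaussian sums on lattices. Our proofs do not rely on any
result from these four works.

\subsection*{Quoted results}

The packing of density $\rho$ and the sign of the derivative are established
from scratch. To read them as counterexamples one needs, as in \cite{G}, three
facts about ordinary sphere packings. We quote these and do not reprove them.
\begin{enumerate}
\item[(F1)] $\dL(B)=\frac18\vol B$, or equivalently $\Delta(2B)=8$
(Korkine and Zolotareff \cite{KZ}).
\item[(F2)] $\dT(B)=\delta(B)\le0.130587\,\vol B$ (de Laat, Oliveira and
Vallentin \cite[Table~1]{LOV}). This also follows from the later and stronger
bound $\delta(B)<0.63611$ of Cohn, de Laat and Salmon \cite{CLS}, which is the
one used in \cite{G}.
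\item[(F3)] Up to similarity, $\Lambda_9$ is the unique densest lattice packing
of balls in $\R^9$ (Dutour Sikiri\'c and van Woerden \cite{DW}).
\end{enumerate}
The last two are computer-assisted. Fact (F2) is used only for
Theorem~\ref{thm:product}(b), and (F3) only for the last clause of
Theorem~\ref{thm:height}.

\section{Proof of Theorem~\ref{thm:product}}\label{sec:product}

Let $\tau=(1+\sqrt5)/2$ and $\tau'=(1-\sqrt5)/2$ be the two roots of
$\sigma^2=\sigma+1$. For $\sigma\in\{\tau,\tau'\}$ put
\[
 q_\sigma(x)=x_1^2+x_2^2+x_3^2+x_4^2-x_1x_2-x_2x_3-\sigma x_3x_4 .
\]
The matrix of $2q_\sigma$ is tridiagonal, with leading principal minors
\[
 2,\qquad 3,\qquad 4,\qquad 8-3\sigma^2=5-3\sigma .
\]
These are positive because $\tau'<\tau<5/3$, so both forms are positive
definite. The product of the two determinants is
$(5-3\tau)(5-3\tau')=25-15-9=1$. Hence the positive square roots $R_\sigma$ of
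the two matrices satisfy
\[
 |R_\sigma x|^2=2q_\sigma(x),\qquad \det R_\tau\,\det R_{\tau'}=1 .
\]
Define
\[
 M=\Bigl\{\sqrt2\,\bigl(\tau^{-1}R_\tau(m+\tau n),\ R_{\tau'}(m+\tau'n)\bigr):
 \ m,n\in\Z^4\Bigr\}\subset\R^4\times\R^4 .
\]
The map $(m,n)\mapsto(m+\tau n,m+\tau'n)$ has determinant $(\tau'-\tau)^4=25$.
So $M$ is a lattice, and
\[
 \covol M=(\sqrt2)^8\cdot\tau^{-4}\cdot25=(20/\tau^2)^2 .
\]

\paragraph{The lattice $M$ packs $B\times B$.}
Let $(x,y)\in M$ come from $(m,n)\ne(0,0)$. Expanding $q_\sigma(m+\sigma n)$ and
using $\sigma^2=\sigma+1$, we find integers $a,b$, the same for both roots,
such that
\[
 q_\sigma(m+\sigma n)=a+b\sigma\qquad(\sigma=\tau,\tau').
\]
Since $\tau^2=1+\tau$, this gives
\begin{equation}\label{eq:blocks}
 |x|^2=4\,\frac{a+b\tau}{1+\tau},\qquad |y|^2=4\,(a+b\tau').
\end{equation}
Both roots are irrational, so $m+\sigma n\neq0$ and $a+b\sigma>0$ for both. As
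$\tau'<0<\tau$, it follows that $a>0$, that is, $a\ge1$. Now
\eqref{eq:blocks} shows:
\[
 \text{if } b\ge1 \text{ then } |x|\ge2,\qquad\qquad
 \text{if } b\le0 \text{ then } |y|\ge2 .
\]
Thus $M$ has no nonzero point in the interior of $2B\times2B$, which is the
packing condition.

\paragraph{Comparison of densities.}
Since $1+1/\sqrt5=2\tau/\sqrt5$, we have $\covol M=256/(1+1/\sqrt5)^4$, and the
density of the packing is
\[
 \frac{(\vol B)^2}{\covol M}=\Bigl(\frac{\tau^2}{20}\,\vol B\Bigr)^2=\rho .
\]
This is a lower bound for each of $\dL(B\times B)$, $\dT(B\times B)$ and
$\delta(B\times B)$. Finally, $\sqrt5>2.236$ gives
\[
 \frac{\tau^2}{20}=\frac{3+\sqrt5}{40}>0.1309>0.130587>\frac18 .
\]
So (a) follows from (F1), and (b) from (F2). \qed

\begin{remark}
Although the proof does not need this, $M$ is a scaled and rotated copy of
$E_8$, like the lattice in \cite{G}. Indeed, \eqref{eq:blocks} and
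$\tau'=-1/\tau$ give $|x|^2+|y|^2=2a\kappa$ with $\kappa=2\sqrt5/\tau$, and
$\covol M=\kappa^4$. Hence $\kappa^{-1/2}M$ is even and unimodular of rank
eight.
\end{remark}

\section{Proof of Theorem~\ref{thm:height}}\label{sec:height}

\paragraph{A sum of squares.}
Write $x\in\R^9$ as $(x_1,y,x_9)$ with $y\in\R^7$, and put
\[
 u=x_1-x_9,\qquad v=x_1+x_9,\qquad F_y=\{r\in\R:(r,y)\in E_8\}.
\]
By definition, $x\in\Lambda_9$ if and only if $u\in F_y$ and $v-u\in2\Z$. Since
$E_8\cap\R e_1=2\Z e_1$, each nonempty $F_y$ is a coset of $2\Z$. Therefore
\[
 x\in\Lambda_9\iff u\in F_y\ \text{ and }\ v\in F_y .
\]
Also $x_1^2-x_9^2=uv$ and $|x|^2=|y|^2+(u^2+v^2)/2$. For every $c>0$ we obtain,
by absolute convergence,
\begin{equation}\label{eq:squares}
 S(c):=\sum_{x\in\Lambda_9}(x_1^2-x_9^2)\,e^{-c|x|^2}
 =\sum_{y:\,F_y\ne\varnothing}e^{-c|y|^2}
 \Bigl(\sum_{u\in F_y}u\,e^{-cu^2/2}\Bigr)^2\ \ge\ 0 .
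\end{equation}
For $y=(\frac12,\dots,\frac12)$ we have $F_y=\frac12+2\Z$, and the inner sum is
asymptotic to $\frac12e^{-c/8}$ as $c\to\infty$. So $S(c)>0$ for all large $c$.

The lattice $\Lambda_9$ is invariant under permutations of the first eight
coordinates, because $E_8$ is and $e_i-e_1\in E_8$. Since
$\partial_t|D_tx|^2\big|_{t=0}=2\sum_{i=1}^8(x_i^2-x_9^2)$, it follows that
\begin{equation}\label{eq:derivative}
 \frac{\partial}{\partial t}\Big|_{t=0}\ \sum_{x\in\Lambda_9}e^{-c|D_tx|^2}
 =-16\,c\,S(c).
\end{equation}

\paragraph{Passage to the height.}
The Laplace eigenvalues of $\R^9/L_t$ are $\lambda=4\pi^2|D_{-t}w|^2$, where
$w$ runs over the dual lattice $\Lambda_9^*$. Put
$\theta_t(c)=\sum_\lambda e^{-\lambda/(4c)}$, including $\lambda=0$. By Poisson
summation,
\begin{equation}\label{eq:poisson}
 \theta_t(c)=\sum_{w\in\Lambda_9^*}e^{-\pi^2|D_{-t}w|^2/c}
 =\Bigl(\frac c\pi\Bigr)^{9/2}\sum_{x\in\Lambda_9}e^{-c|D_tx|^2}.
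\end{equation}
For $|t|\le1$ and $x\in\R^9$ we have $|D_tx|\ge e^{-8}|x|$ and
$\bigl|\partial_t|D_tx|^2\bigr|\le16|D_tx|^2$. Differentiate
\eqref{eq:poisson} term by term in $t$, using the first sum when $c\le1$ and the
second when $c\ge1$. The zero vector contributes nothing, so there are
$C,\varepsilon>0$ with
\begin{equation}\label{eq:decay}
 |\partial_t\theta_t(c)|\le Ce^{-\varepsilon(c+1/c)}
 \qquad(|t|\le1,\ c>0).
\end{equation}
The same bound therefore holds for $|\theta_t(c)-\theta_0(c)|$.

For $\operatorname{Re}s>9/2$, Euler's integral for the gamma function gives
\[
 \zeta_{L_t}(s)-\zeta_{L_0}(s)=\frac1{\Gamma(s)}\int_0^\infty
 \bigl(\theta_t(c)-\theta_0(c)\bigr)(4c)^{-s}\,\frac{dc}c .
\]
By the bound just proved, the integral is an entire function of $s$. As
$1/\Gamma(s)=s+O(s^2)$, we get
\[
 h(L_t)-h(L_0)=\int_0^\infty\bigl(\theta_t(c)-\theta_0(c)\bigr)\frac{dc}c
 \qquad(|t|\le1).
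\]
By \eqref{eq:decay} we may differentiate under the integral sign. Then
\eqref{eq:poisson} and \eqref{eq:derivative} give
\[
 \frac d{dt}h(L_t)\Big|_{t=0}
 =-16\int_0^\infty\Bigl(\frac c\pi\Bigr)^{9/2}S(c)\,dc<0,
\]
because $S(c)\ge0$ for all $c$ and $S(c)>0$ for large $c$.

Thus $h(L_t)<h(\Lambda_9)$ for small $t>0$. By (F3), every covolume-one lattice
in $\R^9$ that maximizes the length of the shortest nonzero vector is isometric
to $\Lambda_9$. Hence no such lattice minimizes the height. \qed

\begin{remark}
The argument is not special to $E_8$. Let $N\subset\R^n$ be any lattice of
covolume one with $N\cap\R e_1=2\Z e_1$, and suppose that $N$ is not invariant
under changing the sign of the first coordinate. Then \eqref{eq:squares} holds
for $L=\{(z+ke_1,k):z\in N,\ k\in\Z\}$, with $x_{n+1}$ in place of $x_9$. Some
fibre $F_y$ is not symmetric about $0$, so it equals $r+2\Z$ with $0<|r|<1$,
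and its inner sum is asymptotic to $re^{-cr^2/2}$. The same proof then shows
that the height of $\operatorname{diag}(e^t,1,\dots,1,e^{-t})L$ has negative
derivative at $t=0$.
\end{remark}

\end{document}
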